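\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\col}[2]{\begin{pmatrix}#1\\ #2\end{pmatrix}}

\begin{document}
\title{Integrable and convergent full discretizations of the Davey--Stewartson system and a $(2+1)$-dimensional Yajima--Oikawa system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Davey--Stewartson system has integrable discretizations in one spatial variable (Tsuchida) and in both (Tsuchida and Dimakis) that respect the complex conjugation reduction. In these systems time remains continuous, and the continuous limit has been taken only formally. We discretize all three independent variables. Each of the two elementary Davey--Stewartson flows becomes an explicit lattice map with a Lax pair, and the two maps commute. We solve the initial-value problem for all data of finite mass and show that the solution is Lipschitz continuous in the data, uniformly in time and in the lattice parameters. It follows that the lattice solutions converge in $L^2$ to any given smooth decaying solution of the Davey--Stewartson system. The error is of first order in the mesh size $\Delta$; the solution may be arbitrarily large, and the time step may be any fixed multiple of $\Delta^2$. Tsuchida's scalar semi-discrete system is recovered as a formal partial limit. A shear of the lattice gives a fully discrete $(2+1)$-dimensional Yajima--Oikawa system.
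\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

The Davey--Stewartson system~\cite{DS,BR} extends the nonlinear Schr\"odinger equation to two spatial dimensions. We consider its integrable versions with real characteristics,
\begin{equation}\label{DS}
\ii Q_t+a(Q_{xx}+2FQ)+b(Q_{yy}+2GQ)=0,\qquad a,b\in\mathbb R,
\end{equation}
where the nonlocal potentials are fixed by real boundary values $f$ and $g$:
\begin{equation}\label{FG}
F=f(x,t)+\int_{-\infty}^y(|Q|^2)_x\,\mathrm dy',\qquad
G=g(y,t)+\int_{-\infty}^x(|Q|^2)_y\,\mathrm dx'.
\end{equation}
The system has a Lax pair~\cite{AH} with spatial part $\psi_y=Q\phi$, $\phi_x=-Q^*\psi$. It is built from two commuting elementary flows,
\begin{equation}\label{el1}
\ii Q_{t_1}+Q_{xx}+2FQ=0,\qquad F_y=(|Q|^2)_x,
\end{equation}
and
\begin{equation}\label{el2}
\ii Q_{t_2}+Q_{yy}+2GQ=0,\qquad G_x=(|Q|^2)_y.
\end{equation}
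In the coordinates $\bar t=t_1+y$, $\bar y=\kappa y$ with $\kappa$ real, the flow (\ref{el1}) is Mel'nikov's $(2+1)$-dimensional version~\cite{Mel} of the Yajima--Oikawa system~\cite{YO}:
\begin{equation}\label{YO}
\ii Q_{\bar t}+Q_{xx}+2FQ=0,\qquad F_{\bar t}+\kappa F_{\bar y}=(|Q|^2)_x.
\end{equation}

A discretization of (\ref{DS}) should keep both the Lax pair and the relation of complex conjugation between the two potentials in it. Tsuchida~\cite{T1} achieved this for the variable $x$. In the scalar case his system reads
\begin{equation}\label{sdDS}
\left\{\begin{aligned}
&\ii Q_{n,t}+a\left[\cU_{n+1}Q_{n+1}+\cW_nQ_n+\cU_nQ_{n-1}\right]\\
&\qquad+b\left[Q_{n,yy}+(v_n+v_{n+1})Q_n+\Delta^2|Q_n|^4Q_n\right]=0,\\
&\cU_{n,y}=\Delta\,\cU_n\left(|Q_n|^2-|Q_{n-1}|^2\right),\\
&\cW_{n,y}=2\Delta\re\left(\cU_{n+1}Q_{n+1}^*Q_n-\cU_nQ_n^*Q_{n-1}\right),\\
&v_{n+1}-v_n=2\Delta(|Q_n|^2)_y.
\end{aligned}\right.
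\end{equation}
A different semi-discretization is given in~\cite{T2}, and semi-discretizations of (\ref{YO}) appear in~\cite{T1,T2,YX}. Tsuchida and Dimakis~\cite{TD} discretized both $x$ and $y$ (see also the earlier work~\cite{GHL}). In all these systems time is continuous, and the relation to (\ref{DS}) is established by expanding the equations. General methods~\cite{DJM,NC} produce fully discrete equations in the underlying two-component hierarchy. However, we know of no integrable discretization of (\ref{DS}), full or partial, whose \emph{solutions} have been proved to converge in general. Such a result is known for the $(1+1)$-dimensional Ablowitz--Ladik lattice~\cite{KOVW}. The obstacle for (\ref{DS}) is that (\ref{FG}) loses a derivative, so the classical energy estimates fail~\cite{LP,Chi}.

In this paper, we construct a lattice system in which $x$, $y$ and $t$ are all discrete and the complex conjugation reduction is built in. We prove the following.
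\begin{itemize}
\item It consists of two commuting explicit maps, each with a Lax pair.
\item Its initial-value problem is solved globally by a closed formula, and the solution is stable uniformly in time and in the mesh (Theorem~\ref{thm:solution}).
\item Its solutions converge, with a rate, to smooth decaying solutions of (\ref{DS}) of any size and with arbitrary smooth bounded boundary values (Theorem~\ref{thm:conv}). Both signs of the nonlinearity are covered (Proposition~\ref{prop:sign}).
\end{itemize}
We also show by a formal expansion that (\ref{sdDS}) is a partial continuous limit of the new system.

Several ingredients are taken from earlier work. The spatial linear problem is that of~\cite{TD,Zak}. The local step of our map is a refactorization of a $3\times3$ matrix of Korepanov's type~\cite{KKS}. Up to constant phases, it is the map known from circular lattices and the discrete three-wave system~\cite{KS,BS,BMS,Ser}; convergence of circular lattices in the usual hyperbolic scaling was proved in~\cite{BoMS}. Our scattering data are a lattice version of those of the continuous theory~\cite{Nizh,FSa,FSu}, and their inversion is akin to the Schur parametrization of positive matrices~\cite{Con}. What we add is, first, a nonzero background and a shift of the lattice for which the refactorization becomes a nonlinear version of Saul'yev's scheme~\cite{Sau} for the Schr\"odinger equation. Second, we prove a mesh-independent bi-Lipschitz estimate for the scattering map, which takes the place of the missing energy estimate.

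Section~2 treats the linear problem and the two elementary flows. In section~3 we combine them and obtain the discrete Davey--Stewartson and Yajima--Oikawa systems. Section~4 deals with the continuous limits, and section~5 contains concluding remarks.

\section{Integrable full discretizations of the two elementary Davey--Stewartson flows}

\subsection{Discrete linear problem}

For $|q|<1$ put $c=\sqrt{1-|q|^2}$. We use the linear problem
\begin{equation}\label{lin}
\col{\psi_{n,m+1}}{\phi_{n+1,m}}=S(q_{n,m})\col{\psi_{n,m}}{\phi_{n,m}},\qquad
S(q)=\begin{pmatrix}c&q\\-q^*&c\end{pmatrix}\in SU(2).
\end{equation}
The sites with fixed $m$ form a row of the lattice, and those with fixed $n$ form a column. The \emph{mass} of a potential is
\[
\cM(q)=-\sum_{n,m}\log\left(1-|q_{n,m}|^2\right).
\]
We write $A_n$ and $B_m$ for the masses of column $n$ and row $m$. The symbol $\|\cdot\|$ denotes the $\ell^2$ norm of an array, which for a matrix is the Hilbert--Schmidt norm. Let $\cP$ be the set of potentials of finite mass and $\cP_R=\{q:\cM(q)\le R\}$. The set $\cP_R$ is closed and convex in $\ell^2(\mathbb Z^2)$, its finitely supported elements are dense in it, and $\cM$ is continuous on it.

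Suppose first that $q$ is supported in $1\le n\le N$, $1\le m\le M$. Iteration of (\ref{lin}) gives
\[
\col{\psi_{\cdot,M+1}}{\phi_{N+1,\cdot}}=T\col{\psi_{\cdot,1}}{\phi_{1,\cdot}},\qquad
T=\begin{pmatrix}T_{11}&T_{12}\\T_{21}&T_{22}\end{pmatrix}\in U(N+M).
\]
The blocks $T_{11}$ and $T_{22}$ are lower triangular, with diagonal entries $\ee^{-A_n/2}$ and $\ee^{-B_m/2}$. We define the \emph{scattering data} as the $N\times M$ matrix $K=T_{11}^{-1}T_{12}$. Unitarity of $T$ implies
\begin{equation}\label{unit}
T_{21}=-T_{22}K^\dagger,\quad T_{11}^\dagger T_{11}=(\one+KK^\dagger)^{-1},\quad T_{22}^\dagger T_{22}=(\one+K^\dagger K)^{-1}.
\end{equation}
Equivalently, $K_{n,j}=-\psi_{n,1}$ for the \emph{$j$th Jost solution}, which is defined by $\psi_{n,M+1}=0$ and $\phi_{1,m}=\delta_{mj}$. It is computed from
\begin{equation}\label{jost}
\psi_{n,m}=\frac{\psi_{n,m+1}-q_{n,m}\phi_{n,m}}{c_{n,m}},\qquad
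\phi_{n+1,m}=\frac{\phi_{n,m}-q_{n,m}^*\psi_{n,m+1}}{c_{n,m}}.
\end{equation}
Enlarging the rectangle only adds zeros to $K$, so we regard $K=K(q)$ as an array on $\mathbb Z^2$.

To describe the inverse map, let $K^{[n,m]}$ agree with $K$ at the sites with $n'\le n$, $m'\le m$ and vanish elsewhere. Let $e_n$ and $e'_m$ be the standard bases of the two summands of $\ell^2(\mathbb Z)\oplus\ell^2(\mathbb Z)$. For each site, set
\[
\Omega=\begin{pmatrix}0&K^{[n,m]}\\-K^{[n,m]\dagger}&0\end{pmatrix},\qquad \Gamma=(\one+\Omega)^{-1},
\]
\[
\alpha_{n,m}=e_n^\dagger\Gamma e_n,\qquad \beta_{n,m}=e_m'^{\dagger}\Gamma e'_m,\qquad \gamma_{n,m}=e_n^\dagger\Gamma e'_m.
\]
Since $\Omega$ is anti-Hermitian, $\Gamma$ exists and has operator norm at most $1$.

\begin{proposition}\label{prop:scat}
The map $q\mapsto K$ extends to a bijection of $\cP$ onto $\ell^2(\mathbb Z^2)$, and
\begin{equation}\label{inv}
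\cM(q)=\log\det(\one+KK^\dagger),\qquad
\frac{q_{n,m}}{c_{n,m}}=-\frac{\gamma_{n,m}}{\sqrt{\alpha_{n,m}\beta_{n,m}}}.
\end{equation}
There is a constant $C_R$, depending only on $R$, such that
\begin{equation}\label{bilip}
C_R^{-1}\|q-q'\|\le\|K(q)-K(q')\|\le C_R\|q-q'\|\qquad(q,q'\in\cP_R).
\end{equation}
\end{proposition}

\begin{proof}
In the first three steps the potentials are supported in a fixed rectangle.

\emph{Step 1: the formulas.} The first formula in (\ref{inv}) is the determinant of the second relation in (\ref{unit}). It implies
\begin{equation}\label{size}
\cM(q)\le\|K\|^2\le\ee^{\cM(q)}-1.
\end{equation}
By (\ref{jost}), $K_{n,m}$ involves only the $q_{n',m'}$ with $n'\le n$, $m'\le m$, and
\[
K_{n,m}=\frac{q_{n,m}}{c_{n,m}}\prod_{n'<n}c_{n',m}^{-1}\prod_{m'<m}c_{n,m'}^{-1}+(\text{terms free of }q_{n,m}).
\]
As $q\mapsto q/c$ maps the unit disc bijectively onto $\mathbb C$, every $N\times M$ matrix comes from exactly one potential. For the same reason, it suffices to check the second formula at $(n,m)=(N,M)$. There $T=\operatorname{diag}(T_{11},T_{22})(\one+\Omega)$, so $\Gamma=T^\dagger\operatorname{diag}(T_{11},T_{22})$. We have $(T_{21})_{M,N}=-\ee^{-A_N/2}q_{N,M}^*/c_{N,M}$, and triangularity gives
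\[
\alpha_{N,M}=\ee^{-A_N},\quad\beta_{N,M}=\ee^{-B_M},\quad\gamma_{N,M}=-\ee^{-(A_N+B_M)/2}\,\frac{q_{N,M}}{c_{N,M}}.
\]
This proves (\ref{inv}), and also $\ee^{-R}\le\alpha_{n,m},\beta_{n,m}\le1$ on $\cP_R$.

\emph{Step 2: the left inequality.} The identity $\Gamma=\one-\Omega+\Omega\Gamma\Omega$ gives
\[
\gamma_{n,m}=-K_{n,m}+(e_n^\dagger\Omega)\,\Gamma\,(\Omega e'_m).
\]
The two outer factors have lengths at most $\|K_{n,\cdot}\|$ and $\|K_{\cdot,m}\|$. Let $\|K\|,\|K'\|\le k$, where $k=\ee^{R/2}$ is allowed by (\ref{size}). The resolvent identity bounds the operator norm of $\Gamma-\Gamma'$ by $\|K-K'\|$. Summing over $n$ and $m$, we obtain
\[
\|\gamma\|\le k+k^2,\qquad\|\gamma-\gamma'\|\le(1+k)^2\|K-K'\|.
\]
Moreover, $|\alpha_{n,m}-\alpha'_{n,m}|$ and $|\beta_{n,m}-\beta'_{n,m}|$ are at most $\|K-K'\|$ at every site. The inequality now follows from (\ref{inv}), because $z\mapsto z/\sqrt{1+|z|^2}$ is $1$-Lipschitz.

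\emph{Step 3: the right inequality.} Let a dot denote the derivative along the segment from $q$ to $q'$. Regard $\psi_{n,m}$ and $\phi_{n,m}$ as linear forms in the incoming values $(\psi_{\cdot,1},\phi_{1,\cdot})$. They are rows of partial products of the unitary factors of $T$, hence unit row vectors. The product rule gives
\[
T^\dagger\dot T=\sum_{n,m}\left(\psi_{n,m}^\dagger,\ \phi_{n,m}^\dagger\right)(S^\dagger\dot S)_{n,m}\col{\psi_{n,m}}{\phi_{n,m}}.
\]
The diagonal entries of $S^\dagger\dot S$ are $\pm\ii\operatorname{Im}(q\dot q^*)$, and they contribute at most $2\sqrt R\,\|\dot q\|$ to the norm. The off-diagonal entries are $\zeta=c\dot q-q\dot c$ and $-\zeta^*$, where $|\zeta|\le|\dot q|/c\le\ee^{R/2}|\dot q|$.

The component of $\psi_{n,m}$ along $e_n^\dagger$ is $\prod_{m'<m}c_{n,m'}\ge\ee^{-A_n/2}$. Hence $\|\psi_{n,m}-e_n^\dagger\|^2\le A_n$, and likewise $\|\phi_{n,m}-e_m'^\dagger\|^2\le B_m$. We split each vector into the basis vector and the remainder, and apply the Cauchy--Schwarz inequality with $\sum A_n=\sum B_m\le R$:
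\[
\Bigl\|\sum_{n,m}\zeta_{n,m}\psi_{n,m}^\dagger\phi_{n,m}\Bigr\|\le\left(1+2\sqrt R+R\right)\|\zeta\|.
\]
Thus $q\mapsto T$ is Lipschitz with a constant depending only on $R$. So is $q\mapsto K$, since
\[
K-K'=T_{11}^{-1}\left[(T_{12}-T'_{12})-(T_{11}-T'_{11})K'\right]
\]
and the operator norms of $T_{11}^{-1}$ and $K'$ are at most $\ee^{R/2}$.

\emph{Step 4: the infinite lattice.} The constants do not depend on the rectangle, so the map, (\ref{inv}) and (\ref{bilip}) extend to $\cP_R$ by continuity. Given $K\in\ell^2(\mathbb Z^2)$, its truncations to squares come from potentials of mass at most $\|K\|^2$. These form a Cauchy sequence by (\ref{bilip}), and the limit is mapped to $K$.
\end{proof}

\subsection{Full discretization of the elementary Davey--Stewartson flow (\ref{el1})}

Let a tilde denote one step in time, and let $\mu$ be a real constant. We introduce a third component $\chi_{n,m}$ of the wavefunction and require
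\begin{subequations}\label{time}
\begin{align}
\col{\psi_{n,m}}{\chi_{n+1,m}}&=W_{n,m}\col{\wt\psi_{n+1,m}}{\chi_{n,m}},\qquad
W=\frac1{1-\ii\mu}\begin{pmatrix}-\ii u&w\\w^*&-\ii u\end{pmatrix},\label{timeW}\\
\col{\chi_{n,m+1}}{\wt\phi_{n+1,m}}&=S(p_{n,m})\col{\chi_{n,m}}{\phi_{n,m}}.\label{timeS}
\end{align}
\end{subequations}
The auxiliary fields are restricted by
\begin{equation}\label{range}
|p_{n,m}|<1,\qquad u_{n,m}\in\mathbb R,\qquad u_{n,m}^2+|w_{n,m}|^2=1+\mu^2,
\end{equation}
so $W_{n,m}$ is unitary with constant determinant. We write $d=\sqrt{1-|p|^2}$.

\begin{proposition}\label{prop:lax}
The linear systems $(\ref{lin})$, taken at both times, and $(\ref{time})$ are compatible if and only if
\begin{equation}\label{X}
\left\{\begin{aligned}
&(1+\ii\mu)\,\wt q_{n+1,m}=w_{n,m}p_{n+1,m}+\ii u_{n,m}d_{n+1,m}q_{n,m},\\
&(1+\ii\mu)\,\wt c_{n+1,m}\,p_{n,m}=w_{n,m}^*d_{n+1,m}q_{n,m}+\ii u_{n,m}p_{n+1,m},\\
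&\wt c_{n+1,m}\,u_{n,m+1}=c_{n,m}u_{n,m},\\
&\wt c_{n+1,m}\,w_{n,m+1}=d_{n+1,m}w_{n,m}-\ii u_{n,m}p_{n+1,m}^*q_{n,m}.
\end{aligned}\right.
\end{equation}
If the fields on the right satisfy $|q|<1$ and $(\ref{range})$, then $(\ref{X})$ determines the fields on the left, they satisfy the same restrictions, and
\begin{equation}\label{cons}
\wt c_{n+1,m}\,d_{n,m}=c_{n,m}\,d_{n+1,m}.
\end{equation}
\end{proposition}

\begin{proof}
There are two ways to compute $(\psi_{n,m+1},\chi_{n+1,m+1},\wt\phi_{n+2,m})$ from $(\wt\psi_{n+1,m},\chi_{n,m},\phi_{n,m})$. Applying $W_{n,m}$, $S(q_{n,m})$ and $S(p_{n+1,m})$ in turn gives the unitary matrix
\begin{equation}\label{three}
\begin{pmatrix}
-\ii\omega uc&\omega wc&q\\
\omega(dw^*+\ii upq^*)&-\omega(\ii ud+pq^*w)&pc\\
\omega(\ii udq^*-p^*w^*)&\omega(\ii up^*-dq^*w)&cd
\end{pmatrix}.
\end{equation}
Here $\omega=1/(1-\ii\mu)$, the fields $p,d$ are taken at $(n+1,m)$, and the others at $(n,m)$. Applying $S(p_{n,m})$, $S(\wt q_{n+1,m})$ and $W_{n,m+1}$ in turn gives a matrix whose first column and last row are
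\[
\left(-\ii\omega\,\wt c\,u_{n,m+1},\ \omega\,\wt c\,w_{n,m+1}^*,\ -\wt q^{\,*}\right)^{\mathrm T},\qquad
\left(-\wt q^{\,*},\ -\wt c\,p_{n,m}^*,\ \wt c\,d_{n,m}\right),
\]
with $\wt q,\wt c$ taken at $(n+1,m)$. Comparison yields (\ref{X}) and (\ref{cons}).

Conversely, the last row of (\ref{three}) is a unit vector with $cd>0$. So the first two equations of (\ref{X}) give $|\wt q|<1$, $|p_{n,m}|<1$ and (\ref{cons}). Remove the factors $S(p_{n,m})$ and $S(\wt q)$ from (\ref{three}). What remains is unitary with last row $(0,0,1)$, so it reduces to a $2\times2$ unitary block, whose determinant is $\det W_{n,m}$. By the last two equations of (\ref{X}), this block has the same first column as $W_{n,m+1}$, which proves (\ref{range}). A $2\times2$ unitary matrix is determined by its first column and its determinant, so the block equals $W_{n,m+1}$.
\end{proof}

The role of the background is seen by linearizing (\ref{X}) about $q=p=0$, $(u,w)=(\mu,1)$ and eliminating $p$:
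\begin{equation}\label{saul}
\ii(\wt q_n-q_n)+\mu\left(\wt q_{n+1}-\wt q_n-q_n+q_{n-1}\right)=0.
\end{equation}
This is Saul'yev's scheme for $\ii q_t+aq_{xx}=0$, with time step $h$, mesh size $\Delta$ and $\mu=ah/\Delta^2$.

We impose the boundary conditions
\begin{equation}\label{bc}
\lim_{n\to+\infty}p_{n,m}=0,\qquad\lim_{m\to-\infty}(u_{n,m},w_{n,m})=(u_n^-,w_n^-),
\end{equation}
where the given values satisfy (\ref{range}) and $\inf_n|w_n^-|>0$. They play the role of $f$ in (\ref{FG}). They also define an operator $V$ on $\ell^2(\mathbb Z)$: we write $\wt\xi=V\xi$ if
\begin{equation}\label{V}
\col{\xi_n}{\chi_{n+1}}=W_n^-\col{\wt\xi_{n+1}}{\chi_n}\quad\text{for some }\chi\in\ell^2(\mathbb Z).
\end{equation}
The diagonal entries of $W_n^-$ are bounded in modulus by a constant less than $1$. Therefore $\wt\xi$ determines $\chi$ and $\xi$ by a contracting recursion, and $\xi$ determines $\chi$ and $\wt\xi$ by the inverse recursion. Summing $|\xi_n|^2+|\chi_{n+1}|^2=|\wt\xi_{n+1}|^2+|\chi_n|^2$ over $n$ shows that $V$ is unitary. For $(u_n^-,w_n^-)=(\mu,1)$, it is the time step of (\ref{saul}).

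\begin{proposition}\label{prop:X}
If $q\in\cP$ has finitely many nonzero rows, then $(\ref{X})$, $(\ref{bc})$ has a unique solution, and
\begin{equation}\label{KX}
K(\wt q\,)=VK(q).
\end{equation}
The map $X:q\mapsto\wt q$ extends by continuity to a bijection of each $\cP_R$. The extension satisfies $(\ref{KX})$, and it solves $(\ref{X})$, $(\ref{bc})$ for suitable auxiliary fields.
\end{proposition}

\begin{proof}
Dividing the second equation of (\ref{X}) by (\ref{cons}), we find that $\pi=p/d$ obeys a \emph{linear} recursion in each row:
\begin{equation}\label{pi}
(1+\ii\mu)\,c_n\pi_n=w_n^*q_n+\ii u_n\pi_{n+1}.
\end{equation}
Since $|u_n|\le|1+\ii\mu|$ and $\prod_nc_n>0$, it has at most one solution vanishing at $+\infty$. In a zero row we get $p=\wt q=0$, and $(u,w)$ is passed on unchanged. If $\limsup_{|n|\to\infty}|u_n|<|1+\ii\mu|$, the recursion is contracting outside a finite set and has a solution in $\ell^2$. Then the row of $\wt q$ is in $\ell^2$, and the third equation of (\ref{X}) passes the condition on $u$ to the next row. This proves existence and uniqueness. From (\ref{cons}) we also obtain
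\begin{equation}\label{d}
d_{n,m}=\prod_{k\ge n}\frac{c_{k,m}}{\wt c_{k+1,m}},\qquad\wt B_m=B_m,\qquad|p_{n,m}|^2\le B_m.
\end{equation}

Let the nonzero rows lie in $1\le m\le M$. When $\psi_{n,M+1}=0$, (\ref{jost}) has the form $\phi_{n+1,\cdot}=(\one+O(A_n))\phi_{n,\cdot}$. So there is a unique Jost solution with $\phi_{n,m}\to\delta_{mj}$ as $n\to-\infty$. It is bounded and is the limit of the Jost solutions of the truncated potentials; hence $K_{n,j}=-\psi_{n,1}$ still holds.

Take the $j$th Jost solution $(\wt\psi,\wt\phi)$ for $\wt q$ and put $\chi_{n,M+1}=0$. Define $(\chi_{n,m},\phi_{n,m})$ for $m=M,\dots,1$ by inverting (\ref{timeS}), and define $\psi_{n,m}$ by the first component of (\ref{timeW}). Equation (\ref{timeW}) holds trivially in row $M+1$. Suppose it holds in row $m+1$. Then the second product in the proof of Proposition~\ref{prop:lax} produces $(\psi_{n,m+1},\chi_{n+1,m+1},\wt\phi_{n+2,m})$, and hence so does the first. Undoing its last factor $S(p_{n+1,m})$, we obtain (\ref{timeW}) and (\ref{lin}) in row $m$.

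Because the rows of $p$ are in $\ell^2$, so are those of $\chi$, and $\phi_{n,m}\to\delta_{mj}$ as $n\to-\infty$. Thus $(\psi,\phi)$ is the $j$th Jost solution for $q$. Equation (\ref{timeW}) in row $1$ is then (\ref{V}) for the $j$th columns of $-K(q)$ and $-K(\wt q\,)$. This proves (\ref{KX}).

By Proposition~\ref{prop:scat}, formula (\ref{KX}) defines a continuous bijection of $\cP_R$. For general $q$, truncate to the rows $|m|\le j$ and let $j\to\infty$ along a subsequence on which the bounded fields $p,u,w$ converge at every site. The limit satisfies (\ref{X}) and (\ref{d}), and hence $|p|<1$ and the first condition in (\ref{bc}). By (\ref{X}) and (\ref{d}), the increments of $u$ and $w$ across row $m$ are $O(B_m)$ uniformly in $j$. This gives the second condition.
\end{proof}

For general $q\in\cP$, the solution of (\ref{X}) will always mean this extension. No nonlinear equation has to be solved in computing $X$: each row requires one sweep of (\ref{pi}).

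\subsection{Full discretization of the elementary Davey--Stewartson flow (\ref{el2})}

If $(\psi_{n,m},\phi_{n,m})$ solves (\ref{lin}), then $(\phi_{m,n}^*,-\psi_{m,n}^*)$ solves it for the transposed potential $q^{\mathrm T}_{n,m}=q_{m,n}$. This symmetry turns (\ref{time}) into a second time evolution of the wavefunction. Denoting its step by a hat, its parameter by $\nu$ and its auxiliary fields by sans-serif letters, we obtain the compatibility conditions
\begin{equation}\label{Y}
\left\{\begin{aligned}
&(1+\ii\nu)\,\widehat q_{n,m+1}=\mathsf w_{n,m}\mathsf p_{n,m+1}+\ii\mathsf u_{n,m}\mathsf d_{n,m+1}q_{n,m},\\
&(1+\ii\nu)\,\widehat c_{n,m+1}\,\mathsf p_{n,m}=\mathsf w_{n,m}^*\mathsf d_{n,m+1}q_{n,m}+\ii\mathsf u_{n,m}\mathsf p_{n,m+1},\\
&\widehat c_{n,m+1}\,\mathsf u_{n+1,m}=c_{n,m}\mathsf u_{n,m},\\
&\widehat c_{n,m+1}\,\mathsf w_{n+1,m}=\mathsf d_{n,m+1}\mathsf w_{n,m}-\ii\mathsf u_{n,m}\mathsf p_{n,m+1}^*q_{n,m}.
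\end{aligned}\right.
\end{equation}
Here $\mathsf p\to0$ as $m\to+\infty$, and $(\mathsf u,\mathsf w)\to(\mathsf u_m^-,\mathsf w_m^-)$ as $n\to-\infty$. Let $Y:q\mapsto\widehat q$ be the resulting map, which is a map of the type $X$ conjugated by transposition. Let $\mathsf V$ be the unitary operator (\ref{V}) built from $\nu$, $\mathsf u^-$ and $\mathsf w^-$.

\begin{proposition}\label{prop:Y}
For $q\in\cP$ we have $K(\widehat q\,)=K(q)\mathsf V^{\mathrm T}$.
\end{proposition}

\begin{proof}
The symmetry replaces $T_{11}$ and $T_{12}$ by the entrywise conjugates of $T_{22}$ and $-T_{21}$. By (\ref{unit}), $K(q^{\mathrm T})=K(q)^{\mathrm T}$. Now apply (\ref{KX}).
\end{proof}

\section{Integrable full discretizations of the Davey--Stewartson system and the $(2+1)$-dimensional Yajima--Oikawa system}

In discrete time, a linear combination of flows is replaced by a composition of maps. We define the \emph{fully discrete Davey--Stewartson system} as
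\begin{equation}\label{dDS}
q^{l+1}=Y_l\bigl(X_l(q^l)\bigr),\qquad l=0,1,2,\dots,
\end{equation}
where the subscript indicates that the boundary values may depend on $l$.

\begin{theorem}\label{thm:solution}
The maps $X$ and $Y$ commute for all values of $\mu$, $\nu$ and of the boundary data. For every $q^0\in\cP$, the solution of $(\ref{dDS})$ exists for all $l$ and is given by $(\ref{inv})$ with
\begin{equation}\label{Kl}
K(q^l)=(V_{l-1}\cdots V_0)\,K(q^0)\,(\mathsf V_{l-1}\cdots\mathsf V_0)^{\mathrm T}.
\end{equation}
The mass and all the quantities $\operatorname{tr}(KK^\dagger)^j$, $j\ge1$, are conserved. Two solutions in $\cP_R$ with the same boundary data satisfy
\begin{equation}\label{stab}
\|q^l-q'^{\,l}\|\le C_R^2\,\|q^0-q'^{\,0}\|\qquad\text{for all }l.
\end{equation}
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:X} and~\ref{prop:Y}, the maps $X$ and $Y$ act on $K$ as left and right multiplication by unitary operators that do not depend on $q$. These actions commute, and they preserve singular values and distances. Proposition~\ref{prop:scat} transfers each statement to $q$.
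\end{proof}

Scattering data of finite rank give lattice analogs of the dromion-type solutions of~\cite{FSa}. For example, let $K_{n,m}=\xi_n\eta_m$ with $\xi^{l+1}=V_l\xi^l$ and $\eta^{l+1}=\mathsf V_l\eta^l$. Then (\ref{inv}) gives
\[
q_{n,m}=\frac{\xi_n\eta_m}{\sqrt{\tau_{n,m}\tau_{n-1,m-1}}},\qquad
\tau_{n,m}=1+\sum_{n'\le n}|\xi_{n'}|^2\sum_{m'\le m}|\eta_{m'}|^2.
\]

The change of variables leading to (\ref{YO}) also has an exact lattice counterpart. Iterate $X$ alone and label all fields by $k=l+m$ instead of $l$. Then (\ref{X}) becomes
\begin{equation}\label{dYO}
\left\{\begin{aligned}
&(1+\ii\mu)\,q^{k+1}_{n+1,m}=w^k_{n,m}p^k_{n+1,m}+\ii u^k_{n,m}d^k_{n+1,m}q^k_{n,m},\\
&(1+\ii\mu)\,c^{k+1}_{n+1,m}\,p^k_{n,m}=(w^k_{n,m})^*d^k_{n+1,m}q^k_{n,m}+\ii u^k_{n,m}p^k_{n+1,m},\\
&c^{k+1}_{n+1,m}\,u^{k+1}_{n,m+1}=c^k_{n,m}u^k_{n,m},\\
&c^{k+1}_{n+1,m}\,w^{k+1}_{n,m+1}=d^k_{n+1,m}w^k_{n,m}-\ii u^k_{n,m}(p^k_{n+1,m})^*q^k_{n,m}.
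\end{aligned}\right.
\end{equation}
This is an evolution in $k$ for the short wave $q$ and the long wave $(u,w)$, and it inherits the Lax pair (\ref{lin}), (\ref{time}). With $\mu=h/\Delta^2$ and $(x,\bar y,\bar t\,)=(n\Delta,\kappa mh,kh)$, it is a full discretization of (\ref{YO}). Indeed, for data given on the plane $t_1=0$, the convergence of $q$ is the case $a=1$, $b=0$, $\varepsilon=h$ of Theorem~\ref{thm:conv} below.

\section{Continuous limits}

\subsection{Convergence to the Davey--Stewartson system}

Let $\Delta$, $\varepsilon$ and $h$ be the steps in $x$, $y$ and $t$. We set
\begin{equation}\label{par}
\mu=\frac{ah}{\Delta^2},\quad\nu=\frac{bh}{\varepsilon^2},\quad
u_n^-=\mu\,\ee^{\Delta^2f(n\Delta,lh)},\quad\mathsf u_m^-=\nu\,\ee^{\varepsilon^2g(m\varepsilon,lh)},
\end{equation}
and take $w_n^-$ and $\mathsf w_m^-$ positive. If $a$ or $b$ vanishes, the corresponding map is omitted. A function $Q(x,y)$ is sampled as
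\[
[Q]_{n,m}=\sqrt{\Delta\varepsilon}\;Q(n\Delta,m\varepsilon),
\]
so that $\|[Q]\|$ is the discrete $L^2$ norm of $Q$.

Put $\rho=(1+|x|)^{-1}(1+|y|)^{-1}$. We call a smooth solution of (\ref{DS}), (\ref{FG}) on $0\le t\le t_*$ \emph{regular} if $Q$ and each of its derivatives are $O(\rho)$ uniformly in $t$, and if $f$, $g$ and each of their derivatives are bounded. The construction of decaying solutions belongs to the continuous theory~\cite{Nizh,FSa,FSu}, none of which is used below.

\begin{theorem}\label{thm:conv}
Let $Q$ be a regular solution, and fix any $\lambda>0$ and $R>0$. Let $h=\lambda\Delta^2$ and $\varepsilon=\Delta$; if $b=0$, any $0<\varepsilon\le\Delta$ is allowed. There is a constant $C$ such that, for all sufficiently small $\Delta$ and all $q^0\in\cP_R$, the solution of $(\ref{dDS})$, $(\ref{par})$ satisfies
\[
\max_{0\le lh\le t_*}\bigl\|q^l-[Q(lh)]\bigr\|\le C\left(\bigl\|q^0-[Q(0)]\bigr\|+\Delta\right).
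\]
\end{theorem}

The proof combines (\ref{bilip}) with the following estimate of a single step.

\begin{proposition}\label{prop:step}
Fix $\mu\ne0$. Suppose that $Q(x,y)$ and its derivatives up to order three are bounded by $D\rho$, and that $|f|,|f_x|\le D$. Define $F$ by $(\ref{FG})$. Then, for small $\Delta$ and $0<\varepsilon\le\Delta$,
\[
\bigl\|X([Q])-\bigl[Q+\ii\mu\Delta^2(Q_{xx}+2FQ)\bigr]\bigr\|\le C\Delta^3.
\]
The constant $C$ and the threshold for $\Delta$ depend only on $\mu$ and $D$.
\end{proposition}

\begin{proof}
We truncate $[Q]$ to the rows $|m|\le j$, where $j\varepsilon\ge1/\Delta$. All estimates will be uniform in $j$, so we may let $j\to\infty$ at the end. Put
\[
s=\sqrt{\Delta\varepsilon}\,Q,\qquad I=|s|^2,\qquad H=F-f,\qquad E=[\rho].
\]
Smooth functions are evaluated at $(n\Delta,m\varepsilon)$, and the index $m$ is omitted where possible. Note that
\[
E\le\Delta,\qquad E_{n\pm1}\le(1+\Delta)E_n,\qquad\sum_mE_{n,m}^2=O(\Delta),\qquad\|E\|=O(1).
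\]
Write $w=r\ee^{\ii\theta}$, with $\theta=0$ in row $-j$, and define $U$, $Z$ and $\Pi$ by
\[
u_n=\mu\,\ee^{\Delta^2U_n},\qquad\theta_{n-1}-\theta_n=\mu\Delta^2Z_n,\qquad\Pi_n=\ee^{\ii\theta_{n-1}}\pi_n.
\]
Equations (\ref{pi}) and (\ref{X}) become
\begin{subequations}\label{sw}
\begin{align}
&(1+\ii\mu)\,c_n\ee^{-\ii\mu\Delta^2Z_n}\Pi_n=r_ns_n+\ii u_n\Pi_{n+1},\label{sw1}\\
&(1+\ii\mu)\,\wt q_n=d_n\left(r_{n-1}\Pi_n+\ii u_{n-1}s_{n-1}\right),\quad d_n=(1+|\Pi_n|^2)^{-1/2},\label{sw2}\\
&\Delta^2(U_{n,m+1}-U_{n,m})=\log c_n-\log\wt c_{n+1},\label{sw3}\\
&\mu\Delta^2(Z_{n,m+1}-Z_{n,m})=\vartheta_{n-1}-\vartheta_n,\quad\vartheta_n=\arg\left(r_n-\ii u_n\Pi_{n+1}^*s_n\right).\label{sw4}
\end{align}
\end{subequations}

\emph{Step 1: the auxiliary fields.} We claim that, uniformly in $n$ and $|m|\le j$,
\begin{equation}\label{UZ}
U=f+\tfrac12H+O(\Delta),\qquad Z=H+O(\Delta).
\end{equation}
In row $-j$ this holds because $U=f$, $Z=0$ and $H=O(\Delta)$. Assume that both errors in (\ref{UZ}) are at most $1$ in all rows up to $m$. The constants below depend only on this bound, $\mu$ and $D$.

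In these rows $r=1-\mu^2\Delta^2U+O(\Delta^4)$. The multiplier in the recursion (\ref{sw1}) has modulus $|\mu|/\sqrt{1+\mu^2}+O(\Delta^2)$, which stays away from $1$. Summing a geometric series, we see that a bounded sequence satisfying (\ref{sw1}) up to $O(\Delta^kE)$ differs from $\Pi$ by $O(\Delta^kE)$. Applying this to $s+\ii\mu\Delta s_x$ and then using (\ref{sw2}), we get
\[
\Pi_n=s+\ii\mu\Delta s_x+O(\Delta^2E),\qquad\wt q_n=s+O(\Delta^2E).
\]
It follows that
\begin{align*}
\log c_n-\log\wt c_{n+1}&=\tfrac12\Delta I_x+O(\Delta^2E^2),\\
\vartheta_n&=-\mu I-\mu\Delta\re\bigl((1-\ii\mu)ss_x^*\bigr)+O(\Delta^2E^2).
\end{align*}
By (\ref{sw3}) and (\ref{sw4}), the increments of $2U$ and of $Z$ across a row are both
\[
\varepsilon(|Q|^2)_x+O(E^2).
\]
When summed over the rows, the first term gives a Riemann sum for $H$ with error $O(\Delta)$, and the second gives $O(\Delta)$. So (\ref{UZ}) holds in row $m+1$, with a constant independent of $m$. For small $\Delta$ the errors are again at most $1$, and the induction closes.

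\emph{Step 2: the new potential.} Using (\ref{UZ}) and $c=1-I/2+O(\Delta^4)$, we check by Taylor expansion that
\[
s+\ii\mu\Delta s_x+\left(\tfrac{\ii\mu}2-\mu^2\right)\Delta^2s_{xx}
+(1+\ii\mu)\left(\tfrac12I+\ii\mu\Delta^2\left(f+\tfrac32H\right)\right)s
\]
satisfies (\ref{sw1}) up to $O(\Delta^3E)$. It therefore equals $\Pi_n$ to this accuracy, and
\[
\frac{r_{n-1}\Pi_n+\ii u_{n-1}s_{n-1}}{1+\ii\mu}
=s+\tfrac12Is+\ii\mu\Delta^2\bigl(s_{xx}+2(f+H)s\bigr)+O(\Delta^3E).
\]
The factor $d_n=1-I/2+O(\Delta^3)$ in (\ref{sw2}) cancels the term $Is/2$. Thus
\[
\wt q_n=s+\ii\mu\Delta^2(s_{xx}+2Fs)+O(\Delta^3E),
\]
and the claim follows from $\|E\|=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
The sampled functions below have bounded norms and entries of size $O(\Delta)$. After enlarging $R$, they all lie in $\cP_R$.

Let $Q=Q(lh)$ and $Q_1=Q+\ii ah(Q_{xx}+2FQ)$. Proposition~\ref{prop:step} gives $X_l([Q])=[Q_1]+O(\Delta^3)$ in norm. The function $Q_1-Q$ and its derivatives are $O(h\rho)$, so replacing $Q$ by $Q_1$ changes $G$ by $O(h)$. The transposed form of Proposition~\ref{prop:step} then gives
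\[
Y_l([Q_1])=\bigl[Q_1+\ii bh(Q_{yy}+2GQ)\bigr]+O(\Delta^3)=[Q+hQ_t]+O(\Delta^3).
\]
The map $Y_l$ is Lipschitz on $\cP_R$, and $Q+hQ_t=Q(lh+h)+O(h^2\rho)$. Hence $Y_l(X_l([Q(lh)]))=[Q(lh+h)]+O(\Delta^3)$. By (\ref{bilip}), this means that
\[
K([Q(lh+h)])=V_l\,K([Q(lh)])\,\mathsf V_l^{\mathrm T}+O(\Delta^3).
\]
The data $K(q^l)$ satisfy the same relation without an error term. Since $V_l$ and $\mathsf V_l$ are unitary, $\|K(q^l)-K([Q(lh)])\|$ grows by at most $O(\Delta^3)$ in each of the at most $t_*/(\lambda\Delta^2)$ steps. We conclude by applying (\ref{bilip}) at the initial and final times.
\end{proof}

\subsection{The opposite sign of the nonlinearity}

Reversing the signs of both integrals in (\ref{FG}) is equivalent, under $x\to-x$, to keeping the formula for $F$ and taking
\begin{equation}\label{Gplus}
G=g(y,t)-\int_x^{+\infty}(|Q|^2)_y\,\mathrm dx'.
\end{equation}
Let $q^\flat_{n,m}=q_{-m,-n}$. Define $Y^+(q)=X(q^\flat)^\flat$, where this $X$ is formed with $\nu$ and $g(-\,\cdot\,,t)$ in place of $\mu$ and $f$.

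\begin{proposition}\label{prop:sign}
The maps $X$ and $Y^+$ commute. With $Y^+$ in place of $Y$, the estimate $(\ref{stab})$ holds with another constant depending only on $R$, and Theorem~\ref{thm:conv} holds for $G$ given by $(\ref{Gplus})$.
\end{proposition}

\begin{proof}
We replace $K$ by $L=-T_{21}^\dagger=KT_{22}^\dagger$. By Step~3 of the proof of Proposition~\ref{prop:scat}, $q\mapsto L$ is Lipschitz on $\cP_R$.

For the converse, note that $P=T_{22}T_{22}^\dagger=\one-L^\dagger L$ satisfies $\ee^{-R}\le P\le1$. Along a segment of such matrices, let $\Lambda$ be the lower triangular factor with positive diagonal in $P=\Lambda\Lambda^\dagger$. Then
\[
\Lambda^{-1}\dot\Lambda+(\Lambda^{-1}\dot\Lambda)^\dagger=\Lambda^{-1}\dot P(\Lambda^{-1})^\dagger.
\]
As $\Lambda^{-1}\dot\Lambda$ is lower triangular with real diagonal, $\|\dot\Lambda\|\le\ee^R\|\dot P\|$. So $T_{22}$, and with it $K=L(T_{22}^\dagger)^{-1}$, is a Lipschitz function of $L$. Thus $L$ extends to $\cP$ and satisfies an estimate of the form (\ref{bilip}).

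For potentials with finitely many rows, $T_{22}$ is determined by $K^\dagger K$ through (\ref{unit}), and $X$ preserves $K^\dagger K$. Hence $X$ acts as $L\mapsto VL$, and by continuity it does so on all of $\cP$.

The entry $(T_{21})_{m,n}$ is a sum over lattice paths from the bottom of column $n$ to the right end of row $m$. A straight passage through a site has weight $c$, a turn from up to right has weight $-q^*$, and a turn from right to up has weight $q$. Reflecting a path by $\flat$ and reversing it preserves these three types, so $L(q^\flat)=L(q)^\flat$. Therefore $Y^+$ multiplies $L$ on the right by a unitary operator.

Finally, the reflection $(x,y)\to(-y,-x)$ turns the formula for $F$ into (\ref{Gplus}). The proofs of Theorems~\ref{thm:solution} and~\ref{thm:conv} now apply with $L$ in place of $K$.
\end{proof}

\subsection{The semi-discrete system as a partial limit}

We now keep $\Delta$ fixed and let $\varepsilon\to0$, with $h=\lambda\varepsilon^2$ and
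\[
q_{n,m}=\sqrt{2\Delta\varepsilon}\;Q_n(m\varepsilon,t).
\]
Unlike the results above, this limit is only a formal expansion of the equations, in the same sense as the limits in~\cite{T1,TD}.

For the map $X$ we have $\mu\to0$. Put $u_n=ah\,\cU_{n+1}$ and $\theta_{n-1}-\theta_n=ah\cW_n+2\mu$. Then $r=1+O(h^2)$, and (\ref{sw1}), (\ref{sw2}) with $s=q$ give
\[
\wt Q_n=Q_n+\ii ah\left(\cU_{n+1}Q_{n+1}+\cW_nQ_n+\cU_nQ_{n-1}\right)+O(h\varepsilon).
\]
To leading order, the right side of (\ref{sw3}) is $\Delta\varepsilon(|Q_{n+1}|^2-|Q_n|^2)$, and $\vartheta_n=-2ah\Delta\varepsilon\,\cU_{n+1}\re(Q_{n+1}^*Q_n)$. These yield the equations for $\cU_n$ and $\cW_n$ in (\ref{sdDS}).

For the map $Y$ we use the transposed form of (\ref{sw}), in which $(\mu,\Delta,x)$ is replaced by $(\nu,\varepsilon,y)$. Here $\nu$ is fixed and $I=|s|^2$ is of order $\varepsilon$, so the terms $I^2$ and $\varepsilon I_y$ must be kept. Up to relative errors $O(\varepsilon^3)$, we find
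\begin{align*}
\Pi&=s+\Pi^{(1)}+\Pi^{(2)},\qquad\Pi^{(1)}=\tfrac12(1+\ii\nu)Is+\ii\nu\varepsilon s_y,\\
\Pi^{(2)}&=(1+\ii\nu)\left(\tfrac18I^2s+\tfrac12I\Pi^{(1)}+\ii\nu\varepsilon^2(U+Z)s\right)+\ii\nu\varepsilon\Pi^{(1)}_y+\tfrac{\ii\nu}2\varepsilon^2s_{yy},\\
d&=1-\tfrac12I-\tfrac18I^2+\nu\varepsilon\operatorname{Im}(s^*s_y).
\end{align*}
Substitution into (\ref{sw2}) gives
\[
\widehat q=s+\ii\nu\left(\varepsilon^2s_{yy}+\varepsilon^2(2U+Z)s+\varepsilon I_ys+\tfrac14I^2s\right).
\]
By (\ref{sw3}) and (\ref{sw4}), $v_n=U+Z/2$ satisfies $v_{n+1}-v_n=I_y/\varepsilon=2\Delta(|Q_n|^2)_y$ to leading order. Hence
\[
\widehat Q_n=Q_n+\ii bh\left(Q_{n,yy}+(v_n+v_{n+1})Q_n+\Delta^2|Q_n|^4Q_n\right)+O(h\varepsilon).
\]
The composition of the two steps therefore reproduces (\ref{sdDS}), including its quintic term.

\section{Concluding remarks}

We have discretized all three independent variables of the Davey--Stewartson system (\ref{DS}) while keeping a Lax pair and the complex conjugation reduction. The elementary flows become the commuting maps (\ref{X}) and (\ref{Y}). Their composition (\ref{dDS}) is free of singularities for all data of finite mass, and it has the semi-discrete system (\ref{sdDS}) of~\cite{T1} as a formal limit. A shear of the first map gives the discrete Yajima--Oikawa system (\ref{dYO}).

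Integrability is also what makes the convergence proof work. The time evolution is an isometry in the scattering data, and the constant in (\ref{bilip}) depends only on the mass. Local errors therefore add up without being amplified, in spite of the loss of a derivative in (\ref{FG}).

We have treated only a scalar field $Q$. The vector generalization considered in~\cite{T1} remains to be fully discretized, as does the Davey--Stewartson system with complex characteristics, which is also excluded in~\cite{T1,T2}.

\end{document}
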